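\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\m}{\mathfrak m}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\sB}{\mathscr B}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\BE}{BE}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

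\begin{document}
\title{A pointwise criterion for almost smooth spaces to be RCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An almost smooth space with the Sobolev-to-Lipschitz property and a lower Ricci bound on its smooth part is shown to be RCD exactly when its bounded harmonic functions have finite slope outside a set that is negligible in codimension two. No doubling condition, Poincar\'e inequality or uniform gradient estimate is assumed. We also show that no weaker modulus of continuity suffices, and that tangent cones do not detect the RCD condition.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background}
A proper metric measure space $(X,d,\m)$ is \emph{almost smooth} of dimension $n$ if, outside a closed set $\cS$ of zero $2$-capacity, it is a smooth weighted Riemannian $n$-manifold $\cR=X\setminus\cS$ \cite[Section 4.3]{HS}. Suppose that the Bakry-\'Emery tensor satisfies $\Ric_N\ge K$ on $\cR$. One would like to know when $X$ is an $\RCD(K,N)$ space. The Sobolev-to-Lipschitz property (SL) is necessary by definition. It is not sufficient, as the cone over a circle of length greater than $2\pi$ shows.

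For length spaces, Honda and Sun gave two answers. Both assume that $X$ is PI, meaning that volume doubling and a Poincar\'e inequality hold with uniformly local constants. By \cite[Theorem 1.1]{HS}, $X$ is then $\RCD(K,N)$ if and only if it has the SL and all harmonic functions on all balls $B_r$ obey a uniform estimate
\begin{equation}\tag{QL}
\sup_{B_{r/2}}|\nabla h|\le \frac{C}{r\,\m(B_r)}\int_{B_r}|h|\,d\m .
\end{equation}
By \cite[Theorem 1.2]{HS}, QL can be omitted if $\cS$ has Minkowski codimension at least $4$.

These results build on criteria in terms of Lipschitz eigenfunctions \cite{Ho,Sz} and on the work of Dai, Wang, Wang and Wei \cite{DWWW}; a criterion in terms of the heat flow is given in \cite[Section 5]{HS}. For $L^\infty$ metrics on closed manifolds, Antonelli and Sz\'ekelyhidi \cite{AS} have since lowered the codimension to any number greater than $3-\frac1{n-1}$; see also \cite[Section 6]{BZ}. When $\cS$ has codimension two, its size cannot decide the question, and some regularity hypothesis has to remain. Our aim is to find out how little of it is needed.

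\subsection{Main results}
Fix any compact set $D\subset\cR$ with non-empty interior, for instance a small closed ball. Let $\sB$ be the Banach space of bounded harmonic functions on $\cR\setminus D$. For $h\in\sB$, the set of singular points of infinite slope is
\[
\Sigma(h):=\Big\{x\in\cS:\ \limsup_{r\to0}\frac1r\osc_{B_r(x)\cap\cR}h=\infty\Big\}.
\]
Call a set \emph{thin} if it is covered by countably many compact sets $E$, each satisfying
\begin{equation}\label{eq:small}
\m(B_r(E))=o(r^2)\qquad\text{as }r\to0 .
\end{equation}

\begin{theorem}[Pointwise characterization of RCD]\label{thm:main}
Let $X$ be an $n$-dimensional almost smooth proper length space, and let $K\in\mathbb R$ and $N\in[n,\infty)$. The following are equivalent.
\begin{enumerate}
\item $X$ is an $\RCD(K,N)$ space.
\item $X$ has the SL, $\Ric_N\ge K$ on $\cR$, and $\Sigma(h)$ is thin for every $h\in\sB$.
\item $X$ has the SL, $\Ric_N\ge K$ on $\cR$, and the Hessian of every $h\in\sB$ is square integrable near each point of $\cS$.
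\end{enumerate}
In (2) it is enough that $\Sigma(h)$ be thin for a non-meagre set of $h\in\sB$.
\end{theorem}

Since PI length spaces are proper, this contains both theorems of \cite{HS}. Compared with \cite[Theorem 1.1]{HS}, the PI condition has disappeared. In place of QL we ask only for finiteness of the slope, point by point and with no uniformity, for functions on one fixed domain. Moreover, this may fail on a thin set depending on the function. The exceptional set allows statements of the following kind.

\begin{corollary}[Removal of thin sets]\label{cor:main}
Let $X$ be as in Theorem \ref{thm:main}, with the SL and $\Ric_N\ge K$ on $\cR$. Suppose that every $x\in\cS$ outside a thin set has a neighborhood isomorphic to an open subset of an $\RCD(K_x,N_x)$ space with $N_x<\infty$. Then $X$ is $\RCD(K,N)$.
\end{corollary}

The special case in which $\cS$ itself is thin gives an affirmative answer to \cite[Question 1.6]{AS}.

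Condition (2) is sharp in two respects. First, $o(r^2)$ cannot be replaced by $O(r^2)$ in \eqref{eq:small}, because of the cone above \cite[Remark 4.14]{HS}. Second, finite slope cannot be replaced by any weaker modulus of continuity, even under PI.

\begin{theorem}[Optimality of Lipschitz regularity]\label{thm:example}
Let $\omega$ be a positive function with $\omega(t)/t\to\infty$ as $t\to0$. There is a $2$-dimensional almost smooth geodesic space, flat and unweighted on $\cR$ and globally PI with the SL, such that
\begin{enumerate}
\item every tangent cone at every point is the Euclidean plane;
\item every bounded harmonic function on an open set locally satisfies $|h(x)-h(y)|\le C\omega(d(x,y))$;
\item it is not $\RCD(K,N)$ for any $K\in\mathbb R$ and $N<\infty$.
\end{enumerate}
\end{theorem}

Honda and Sun asked whether QL can be replaced by the assumption that all tangent cones are $\RCD(0,N)$ \cite[Question 7.2]{HS}. Theorem \ref{thm:example} shows that it cannot.

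\subsection{Strategy and organization}
We study the largest open set $G$ on which bounded harmonic functions have locally square integrable Hessians. After the preliminaries of Section \ref{sec:pre}, we show in Section \ref{sec:tame} that $G=X$ implies the Bakry-\'Emery condition.

Without PI, cut-off functions with bounded Laplacian cannot be taken from heat kernel bounds as in \cite{MN,HS}. In Section \ref{sec:local} we obtain them on $G$ from an obstacle problem. A time change, as in \cite{St}, then places each relatively compact ball of $G$ inside an RCD space. This yields a gradient estimate on $G$ whose constant depends only on $K$ and $N$.

It remains to show that $X\setminus G$ is empty. Section \ref{sec:thin} shows that no non-empty relatively open part of it is thin. For this we change the Dirichlet integrand, for large gradients only, into one of nearly linear growth. The subsolution given by Bochner's formula is then essentially $\log|\nabla v|$, and the change has no effect once the gradient is known to be small. In Section \ref{sec:proof}, Baire's theorem and a Runge approximation finish the proof. Section \ref{sec:example} contains the example, and Section \ref{sec:open} lists what is left open.

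\section{Analysis across the singular set}\label{sec:pre}
\subsection{Conventions and known results}
Let $X$ be an almost smooth proper length space. On $\cR$ we write $g$ for the metric, $d_g$ for its length distance, and $\dv$, $\Delta$ for the weighted divergence and Laplacian. Integrals are taken with respect to $\m$, and $d_x:=d(x,\cdot)$.

Zero capacity means that on each ball $B$ there are locally Lipschitz functions $0\le\varphi_i\le1$, vanishing near $\cS\cap B$, with
\[
\varphi_i\to1\ \text{a.e.},\qquad \|\nabla\varphi_i\|_{L^2(B)}\to0 .
\]
In particular $\m(\cS)=0$ and $\cR$ is dense.

For open $U\subset X$, derivatives and equations on $U$ are understood on $U\cap\cR$, and $H^1(U)$ is the space of $f\in W^{1,2}_\loc(U\cap\cR)$ with $|f|+|\nabla f|\in L^2(U)$. In contrast, ``locally in $U$'' refers to neighborhoods of all points of $U$, including singular ones.

As in \cite{HS}, an $\RCD(K,N)$ space is an infinitesimally Hilbertian space with the SL, the growth bound $\m(B_r(x))\le Ce^{Cr^2}$, and the condition $\BE(K,N)$. The latter is the inequality
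\begin{equation}\label{eq:BE}
\frac12\int\Delta\psi\,|\nabla f|^2\ge\int\psi\Big(\frac{(\Delta f)^2}{N}+\langle\nabla\Delta f,\nabla f\rangle+K|\nabla f|^2\Big)
\end{equation}
for $f\in D(\Delta)$ with $\Delta f\in H^{1,2}$, and $0\le\psi\in D(\Delta)$ with $\psi,\Delta\psi\in L^\infty$. We use three facts about such spaces with $N<\infty$.
\begin{itemize}
\item[(R1)] Weakly harmonic functions on open sets are locally Lipschitz \cite{J}.
\item[(R2)] The heat flow satisfies $|\nabla P_tf|\le e^{-Kt}P_t|\nabla f|$ for $f\in H^{1,2}$ \cite{Sa}.
\item[(R3)] For every point $y$ and ball $B$ there is a probability measure $\pi$ on minimal geodesics $\gamma:[0,1]\to X$ ending at $y$, such that $\gamma_0$ has law $\m|_B/\m(B)$ and the law of $\gamma_t$ is at most $C_s\m$ for $t\le s<1$ (measure contraction, see \cite{EKS,GRS}).
\end{itemize}
On $\cR$, the bound $\Ric_N\ge K$ gives, for smooth $f$,
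\begin{equation}\label{eq:bochner}
\Gamma_2(f):=\tfrac12\Delta|\nabla f|^2-\langle\nabla\Delta f,\nabla f\rangle\ge\max\Big\{|\Hess f|^2,\frac{(\Delta f)^2}N\Big\}+K|\nabla f|^2 .
\end{equation}
Conversely, $\Gamma_2(f)\ge(\Delta f)^2/N+K|\nabla f|^2$ for all $f$ implies $\Ric_N\ge K$, and this holds on $\cR$ whenever $X$ is $\RCD(K,N)$ \cite[Remark 4.2 and Proposition 4.12]{HS}.

\subsection{Cut-off arguments}
The following facts are standard; compare \cite{Ho}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item $\Lip_c(\cR)$ is dense in $H^1(X)$, and $H^1(X)$ is Cheeger's space $H^{1,2}(X)$ with the same norm. The approximation can preserve non-negativity, a uniform bound, and compact support in a given open set.
\item $X$ has the SL if and only if $d=d_g$ on $\cR$. In that case $\cR$ is connected.
\item If $f$ and $\Delta f$ are locally bounded in $U$, then $f\in H^1_\loc(U)$.
\end{enumerate}
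\end{lemma}
\begin{proof}
(1) Truncate, multiply by a Lipschitz cut-off and by $\varphi_i$, and smooth on $\cR$. The inclusion $H^{1,2}(X)\subset H^1(X)$ holds by lower semicontinuity. The opposite inclusion and the equality of norms follow from the density.

(2) We always have $d\le d_g$. Applying the SL to $(T-d_g(x,\cdot))_+$ gives $\min\{T,d_g\}\le d$ for all $T$. The converse is clear.

(3) Test the equation with $(\eta\varphi_i)^2f$, where $\eta\in\Lip_c(U)$.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $w$ be continuous on $U\cap\cR$ and belong to $L^\infty_\loc(U)$ or to $H^1_\loc(U)$. For $\eta\in\Lip_c(U)$ there are uniformly bounded $\zeta_i\in\Lip_c(U\cap\cR)$, supported in $\supp\eta$, with $\zeta_i\to\eta$ a.e.\ and $w\nabla\zeta_i\to w\nabla\eta$ in $L^2$.
\end{lemma}
\begin{proof}
In the first case take $\eta\varphi_i$. In the second, put $\tau_M=\min\{1,(2-|w|/M)_+\}$. On $\supp\eta$ we have
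\[
\int w^2|\nabla\tau_M|^2\le4\int_{\{|w|>M\}}|\nabla w|^2\to0,\qquad \int w^2\tau_M^2|\nabla\varphi_i|^2\le4M^2\int|\nabla\varphi_i|^2 .
\]
Take a diagonal sequence of the functions $\eta\varphi_i\tau_M$, and smooth the factor $\tau_M$ on the compact set $\supp(\eta\varphi_i)\subset\cR$.
\end{proof}

\emph{From now until Proposition \ref{prop:runge}, we assume that $X$ has the SL and that $\Ric_N\ge K$ on $\cR$.} For bounded gradients, the argument of the next lemma appears in \cite{Sz} and \cite[Lemma 4.3]{HS}.

\begin{lemma}[Hessian estimate]\label{lem:hess}
Let $f$ and $\Delta f$ be locally bounded in $U$. Suppose that $|\nabla f|\in L^\infty_\loc(U)$ or $\Hess f\in L^2_\loc(U)$. Then for $\eta\in\Lip_c(U)$,
\begin{equation}\label{eq:hess}
\int\eta^2|\Hess f|^2\le C(K)\int\Big(\eta^2(\Delta f)^2+(\eta^2+|\nabla\eta|^2)|\nabla f|^2\Big).
\end{equation}
\end{lemma}
\begin{proof}
For smooth $f$ and $\eta\in\Lip_c(U\cap\cR)$, multiply \eqref{eq:bochner} by $\eta^2$, integrate by parts the two terms containing third derivatives, and use Young's inequality. By smoothing, the result holds for $f\in W^{2,2}_\loc(U\cap\cR)$. Now apply Lemma \ref{lem:cut} to $w=|\nabla f|$, which lies in $H^1_\loc(U)$ in the second case.
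\end{proof}

\section{Tame points and the Bakry-\'Emery condition}\label{sec:tame}
\begin{definition}[Tame point]
A point $x\in X$ is \emph{tame} if every bounded harmonic function defined near $x$ has square integrable Hessian near $x$. Let $G$ be the interior of the set of tame points. Thus $\cR\subset G$.
\end{definition}

\begin{lemma}\label{lem:poisson}
If $f$ and $\Delta f$ are locally bounded in an open set $U\subset G$, then $\Hess f\in L^2_\loc(U)$.
\end{lemma}
\begin{proof}
Fix a ball $B\Subset U$, put $b=\Delta f$ and $M=\sup_B|f|+\sup_B|b|$, and let $H_0^1(B)$ be the closure of $\Lip_c(B\cap\cR)$. Choose $0\le\chi_k\le1$ in $C_c^\infty(B\cap\cR)$, eventually equal to $1$ on each compact subset of $B\cap\cR$. Minimize
\[
\int_B|\nabla v|^2+\chi_k(v-f+b)^2\qquad\text{over }v\in f+H^1_0(B).
\]
Truncation at $\pm M$ does not increase this functional. Hence there are minimizers $v_k$ with $|v_k|\le M$, and they are bounded in $H^1(B)$. They solve $\Delta v_k=\chi_k(v_k-f+b)$, so they are harmonic near $\cS\cap B$. By tameness $\Hess v_k\in L^2_\loc(B)$, and \eqref{eq:hess} bounds these Hessians uniformly in $k$.

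Any weak limit $z\in H^1_0(B)$ of $v_k-f$ solves $\Delta z=z$, so $z=0$. The claim follows by lower semicontinuity.
\end{proof}

\begin{proposition}\label{prop:BE}
If $G=X$, then $X$ is a $\BE(K,N)$ space.
\end{proposition}
\begin{proof}
Let $\lambda=|K|+1$, $\sigma\in C_c^\infty(\cR)$ and $f=(\lambda-\Delta)^{-1}\sigma$. Then $f$ and $\Delta f$ are bounded, so $u=|\nabla f|\in H^1_\loc(X)$ by Lemma \ref{lem:poisson}. With $M=\sup|\nabla\sigma|$, \eqref{eq:bochner} and Kato's inequality give $\Delta u\ge u-M$ on $\{u>0\}$. Hence $w=(u-M)_+$ satisfies
\[
\int\zeta^2w^2\le\int w^2|\nabla\zeta|^2
\]
for $\zeta\in\Lip_c(\cR)$, and therefore for $\zeta\in\Lip_c(X)$ by Lemma \ref{lem:cut}. Since $w\in L^2(X)$, letting $\zeta\to1$ with $\sup|\nabla\zeta|\to0$ gives $w=0$.

Now \eqref{eq:hess} gives $\Hess f\in L^2(X)$, so $u^2\in H^1(X)$. Approximate the function $\psi$ of \eqref{eq:BE} by uniformly bounded non-negative functions in $\Lip_c(\cR)$ and test \eqref{eq:bochner} with them. Since $-\int\langle\nabla\psi,\nabla u^2\rangle=\int\Delta\psi\,u^2$, we get \eqref{eq:BE} for this $f$.

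For general $f$, choose $\sigma_k\in C_c^\infty(\cR)$ converging to $(\lambda-\Delta)f$ in $H^1(X)$. Then $f_k=(\lambda-\Delta)^{-1}\sigma_k$ satisfies $f_k\to f$ and $\Delta f_k\to\Delta f$ in $H^1(X)$, and \eqref{eq:BE} passes to the limit.
\end{proof}

\section{Local structure of the tame set}\label{sec:local}
\subsection{An obstacle problem}\label{sub:obstacle}
Let $\Omega\subset X$ be bounded and open, and let $\lambda\ge2|K|+2$. Let $f$ and $\xi\ge0$ be Lipschitz functions on $X$ with $\supp\xi\subset\Omega$. The \emph{obstacle problem} is to minimize
\begin{equation}\label{eq:obstacle}
\frac12\int_\Omega|\nabla v|^2+\lambda(v-f)^2\qquad\text{over }\ \mathcal K=\{v\in H^1(\Omega):|v-f|\le\xi\}.
\end{equation}
We seek conditions under which its unique solution satisfies
\begin{equation}\label{eq:lip}
|\nabla v|\le2(\Lip f+\Lip\xi),
\end{equation}
where $\Lip$ denotes the Lipschitz constant. Bounds of this type are classical in Euclidean domains; see for instance \cite{BS}. By homogeneity we may assume $\Lip f+\Lip\xi\le\frac12$ and prove $|\nabla v|\le1$.

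With Section \ref{sec:thin} in mind, we treat a family of functionals. Fix a smooth concave non-decreasing function $p_0:[0,\infty)\to[0,2]$ with $p_0(t)=t$ for $t\le1$. For $0\le\eps\le1$ put
\[
p_\eps(t)=\eps t+(1-\eps)p_0(t),\qquad F_\eps(t)=\int_0^tp_\eps,\qquad I_\eps(v)=\int_\Omega F_\eps(|\nabla v|)+\frac\lambda2(v-f)^2 .
\]
Then $\eps\le p_\eps'\le p_\eps(t)/t\le1$ and $I_0\le I_\eps\le I_1$, and $I_1$ is the functional in \eqref{eq:obstacle}.

For $\eps>0$ let $v^\eps$ minimize $I_\eps$ over $\mathcal K$, and let $v^{\eps,k}$ minimize $I_\eps(v)+\frac k2\int(|v-f|-\xi)_+^2$ over $H^1(\Omega)$. By truncation, all these functions are bounded by $\sup_\Omega|f|$. We have $I_\eps(v^{\eps,k})\le I_\eps(v^\eps)$, and weak limits as $k\to\infty$ lie in $\mathcal K$. Uniform convexity therefore gives
\begin{equation}\label{eq:penal}
v^{\eps,k}\to v^\eps\quad\text{strongly in }H^1(\Omega).
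\end{equation}

Write $v=v^{\eps,k}$, $z=v-f$, $u=|\nabla v|$ and $\nu=\nabla v/u$. The Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
\dv\big(p_\eps(u)\nu\big)=b:=\lambda z+k(z-\xi)_+-k(-z-\xi)_+ .
\end{equation}
It is uniformly elliptic, so $v\in C^2\cap W^{3,2}_\loc$ on $\Omega\cap\cR$ by classical regularity theory \cite{LU}. Define
\[
w=\int_1^{\max\{u,1\}}\frac{p_\eps(t)}t\,dt .
\]
This is a $1$-Lipschitz function of $u$, and
\begin{equation}\label{eq:w}
\log^+u\le w\le\min\{(u-1)_+,\ \eps u+2\log^+u\}.
\end{equation}
On $\{u>1\}$ let $P$ be the projection onto $\nu^\perp$, and put
\[
\cA=P+\frac{u\,p_\eps'(u)}{p_\eps(u)}\,\nu\otimes\nu .
\]
Then $0\le\cA\le\mathrm{Id}$. Set $|\nabla w|_\cA^2=\langle\cA\nabla w,\nabla w\rangle$ there, and $|\nabla w|_\cA=0$ elsewhere.

\begin{lemma}\label{lem:cacc}
Let $U\subset\Omega$ be open, with $\Hess v\in L^2_\loc(U)$. For $\zeta\in\Lip_c(U)$,
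\begin{align}
\int\zeta^2\big(\tfrac12|\nabla w|_\cA^2+w^2\big)&\le2\int w^2|\nabla\zeta|^2,\label{eq:c1}\\
\int\zeta^2(u-1)_+&\le2\int|\zeta|\min\{w,1\}\,|\nabla w|_\cA|\nabla\zeta| .\label{eq:c2}
\end{align}
\end{lemma}
\begin{proof}
Work on $\{u>1\}$, and put $V=p_\eps(u)\nu$, $H=\Hess v$ and $A=\frac{p_\eps(u)}u\cA$. Then
\[
\nabla V=AH,\qquad \nabla\nu=u^{-1}PH,\qquad \nabla_\nu V=A\nabla u=\cA\nabla w .
\]
Commuting derivatives gives
\[
\dv(\nabla_\nu V)=\langle\nu,\nabla\dv V\rangle+u^{-1}\operatorname{tr}(AHPH)+\Ric_\infty(V,\nu).
\]
The trace is non-negative, because $A\ge0$ and $HPH\ge0$. The last term is at least $-|K|u$. Both $\langle\nu,\nabla z\rangle$ and $\langle\nu,\nabla z\pm\nabla\xi\rangle$ are at least $u-\frac12\ge\frac u2$, so $\langle\nu,\nabla b\rangle\ge\lambda u/2$. Hence
\[
\dv(\cA\nabla w)\ge u\qquad\text{a.e. on }\{u>1\}.
\]
For $\zeta\in\Lip_c(U\cap\cR)$, test this with $\zeta^2w$ and with $\zeta^2\min\{w,1\}$. By \eqref{eq:w} we have $uw\ge w^2$ and $u\min\{w,1\}\ge(u-1)_+$, which gives both inequalities.

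Since $w\in H^1_\loc(U)$, \eqref{eq:c1} extends to $\Lip_c(U)$ by Lemma \ref{lem:cut}, and \eqref{eq:c2} extends by using $\zeta\varphi_i$.
\end{proof}

\begin{proposition}\label{prop:linear}
If $\Omega\subset G$, then \eqref{eq:lip} holds.
\end{proposition}
\begin{proof}
Take $\eps=1$, so that $w=(u-1)_+$. By Lemma \ref{lem:poisson}, \eqref{eq:c1} holds for a function $\zeta\in\Lip_c(\Omega)$ equal to $1$ near $\supp\xi$. Let $k\to\infty$ using \eqref{eq:penal}. The right-hand side tends to zero, since $v^1=f$ outside $\supp\xi$. Hence $(|\nabla v^1|-1)_+=0$.
\end{proof}

\subsection{Cut-off functions and time change}
\begin{corollary}[Good cut-off functions]\label{cor:cutoff}
Let $C\subset U\subset G$, with $C$ compact and $U$ open. There is $\rho\in\Lip_c(U)$ with $0\le\rho\le1$ and $\rho=1$ near $C$, which is smooth on $\cR$ and has bounded Laplacian.
\end{corollary}
\begin{proof}
Using $1-\prod_i(1-\rho_i)$, we reduce to $C=\{x\}$. Let $\Omega=B_{4r}(x)\subset U$ and $\xi=(3-d_x/r)_+$. Choose a Lipschitz function $f$, smooth on $\cR$, within $\frac1{10}$ of $(1-d_x/r)_+$; see \cite{AFLR}.

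Extend the solutions $v$ of \eqref{eq:obstacle} by $f$ outside $\Omega$. By Proposition \ref{prop:linear} and the SL they are Lipschitz, uniformly in $\lambda$. Also $\lambda\int(v-f)^2\le\int_\Omega|\nabla f|^2$. Hence $|v-f|\le\frac1{10}$ everywhere when $\lambda$ is large.

The constraint is then inactive on $B_{2r}(x)$, so $\Delta v=\lambda(v-f)$ there. Moreover $v(x)\ge\frac45$, and $v\le\frac15$ outside $B_r(x)$. Take $\rho=\Theta(v)$, where $\Theta:\mathbb R\to[0,1]$ is smooth, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac34,\infty)$.
\end{proof}

The computation below is a crude form of Sturm's time change formula \cite{St}.

\begin{proposition}[Local RCD model]\label{prop:model}
Let $B$ be a ball with $\bar B\subset G$. There is an open set $Y$ with $\bar B\subset Y\subset G$ that carries the structure $(\tilde g,\tilde d,\tilde\m)$ of an almost smooth $\RCD(K',4N)$ space, for some $K'\le0$. Its singular set is $\cS\cap Y$, we have $\tilde g\ge g$, and $(\tilde g,\tilde\m)=(g,\m)$ on $B$.
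\end{proposition}
\begin{proof}
Apply Corollary \ref{cor:cutoff} with $C=\bar B$ and $U=G$. Let $Y$ be the component of $\{\rho>0\}$ containing $\bar B$, and put
\[
\tilde g=\rho^{-2}g,\qquad\tilde\m=\rho^{-2}\m,\qquad\text{so that }\tilde\Delta=\rho^2\Delta .
\]
Since $d=d_g$ on $\cR$, nearby regular points are joined in $\cR$ by curves of almost minimal length. So $d_{\tilde g}$ extends to a length distance $\tilde d$ on $Y$ that is locally bi-Lipschitz equivalent to $d$.

The function $\log\rho$ is $\tilde d$-Lipschitz. Therefore a $\tilde d$-ball of radius $r$ lies in the compact set $\{\rho\ge ce^{-Cr}\}$. It follows that $Y$ is proper and has at most exponential volume growth. It is almost smooth, and it has the SL by Lemma \ref{lem:basic}.

For smooth $f$, direct computation gives
\begin{align*}
\tilde\Gamma_2(f)={}&\rho^4\Gamma_2(f)+\tfrac12\rho^2\Delta(\rho^2)|\nabla f|^2\\
&+4\rho^3\Hess f(\nabla f,\nabla\rho)-2\rho^3\Delta f\,\langle\nabla f,\nabla\rho\rangle .
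\end{align*}
By \eqref{eq:bochner}, $\Gamma_2(f)\ge\frac12|\Hess f|^2+\frac1{2N}(\Delta f)^2+K|\nabla f|^2$. Young's inequality then yields
\[
\tilde\Gamma_2(f)\ge\frac{(\tilde\Delta f)^2}{4N}+\Big(K\rho^2+\tfrac12\Delta(\rho^2)-(8+4N)|\nabla\rho|^2\Big)|\tilde\nabla f|_{\tilde g}^2 .
\]
The coefficient in brackets is bounded, so $\widetilde\Ric_{4N}\ge K'$ for some $K'\le0$.

The two structures have the same harmonic functions, and the two Hessians of $h$ differ locally by $O(|\nabla h|)$. So every point of $Y$ is tame for the new structure, and Proposition \ref{prop:BE} applies to $Y$.
\end{proof}

\subsection{Estimates with universal constants}
The constant $K'$ is not controlled, but the model is needed only to keep geodesics away from $\cS$. The idea that measure contraction has this effect goes back to \cite{CC}.

\begin{corollary}\label{cor:est}
Let $y\in\cR$ and $B_s(y)\subset G$, and let $C=C(K,N)$ be sufficiently large.
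\begin{enumerate}
\item $\Delta d_y^2\le C(1+d_y)$ on $B_s(y)\cap\cR$ in the sense of distributions.
\item If $s\le1$, $B_s(y)\ne X$, and $h$ is bounded and harmonic on $B_s(y)$, then
\[
|\nabla h|(y)\le\frac Cs\osc_{B_s(y)}h .
\]
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Let $B=B_{s'}(y)$ with $s'<s$, and let $Y$ be given by Proposition \ref{prop:model}. Then $\tilde d_y=d_y$ on $B$. Take $\pi$ as in (R3) for $Y$, and take $\varphi_i$ for a large ball of $Y$. If $\gamma$ meets $\cS$ at a time $t\le t_0<1$, then $\varphi_i(\gamma_0)$ is at most the integral of the slope of $\varphi_i$ along $\gamma|_{[0,t_0]}$. With norms taken on that ball,
\[
\pi\big(\gamma([0,t_0])\cap\cS\ne\emptyset\big)\le C_{t_0}\big(\|1-\varphi_i\|_{L^1}+\|\tilde\nabla\varphi_i\|_{L^1}\big)\to0 .
\]
So almost every $x\in B$ is joined to $y$ by a minimal $\tilde g$-geodesic in $\cR$. Its $g$-length is at most $\tilde d(x,y)=d(x,y)$, so it is a minimal $g$-geodesic.

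The weighted Laplacian comparison \cite{Q} uses only the second variation along this geodesic. It gives the desired bound at $x$ in the barrier sense.

Finally, $d_y^2$ is locally semiconcave on $\cR$. Indeed, it is smooth near $y$, and near any other point $d_y$ is the minimum of $d_y(a)+d(a,\cdot)$ over the points $a$ of a small sphere. So the singular part of $\Delta d_y^2$ is non-positive, while its density is the pointwise Laplacian, which we have bounded almost everywhere.

(2) By Proposition \ref{prop:model} and (R1), $u=|\nabla h|$ is locally bounded in $B_s(y)$. Subtract a constant so that $|h|\le M:=\osc h$. On $B_{s/2}(y)$ put $\eta=1-4d_y^2/s^2$ and $\Phi=\eta^2u^2+Ls^{-2}h^2$. By (1) and \eqref{eq:bochner},
\[
\Delta\Phi\ge2\eta^2\big(|\Hess h|^2+Ku^2\big)-8\eta|\nabla\eta|u|\Hess h|+(2L-C)s^{-2}u^2\ge0
\]
if $L=L(K,N)$ is large.

For $c>Ls^{-2}M^2$, the function $(\Phi-c)_+$ is bounded and vanishes near $\partial B_{s/2}(y)$. Extend it by zero. Testing with $\varphi_i^2(\Phi-c)_+$ shows that it is constant on the connected set $\cR$. It is therefore zero, and $u(y)^2\le Ls^{-2}M^2$.
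\end{proof}

\begin{corollary}\label{cor:global}
If $G=X$, then $X$ is an $\RCD(K,N)$ space.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:BE}, only the volume growth remains. Fix $y\in\cR$ and let $m(r)=\m(B_r(y))$. Test Corollary \ref{cor:est}(1) with $\varphi_i\min\{1,(r+\delta-d_y)_+/\delta\}$ and let $i\to\infty$. For $r\ge1\ge\delta$ this gives
\[
2r\big(m(r+\delta)-m(r)\big)\le C\delta(2+r)\,m(r+\delta).
\]
For a small fixed $\delta$ we get $m(r+\delta)\le2m(r)$, so the growth is at most exponential.
\end{proof}

\section{Thin sets}\label{sec:thin}
We first need second order regularity for \eqref{eq:EL} on $G$. Much more general results in RCD spaces are due to Schulz and Violo \cite{SV}. The case at hand has a short direct proof.

\begin{lemma}\label{lem:nonlinear}
Let $U\subset G$ be open and $0<\eps\le1$. If $v\in H^1_\loc(U)$ is bounded and $\dv(p_\eps(u)\nu)$ is bounded, where $u=|\nabla v|$ and $\nu=\nabla v/u$, then $\Hess v\in L^2_\loc(U)$.
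\end{lemma}
\begin{proof}
Let $B\Subset U$ be a ball, and work in the space $Y$ of Proposition \ref{prop:model}. Let $\eta$ be a good cut-off function supported in $B$. Let $\bar v\in H^1(Y)$ be bounded, supported in $B$, and equal to $v$ near $\supp\eta$. Put
\[
\bar u=|\nabla\bar v|,\qquad J_t=(1-t\tilde\Delta)^{-1},\qquad z_t=J_t\bar v,\qquad e_t=\bar v-z_t=-t\tilde\Delta z_t .
\]
Constants below do not depend on the small parameter $t$. With $V_0=p_0(u)\nu$, testing the equation with $\eta^2e_t$ gives
\begin{equation}\label{eq:n1}
\eps\int\eta^2\langle\nabla v,\nabla e_t\rangle+(1-\eps)\int\eta^2\langle V_0,\nabla e_t\rangle\le C\|\eta e_t\|_2 .
\end{equation}
For the first term, integration by parts gives
\begin{equation}\label{eq:n2}
\int\eta^2\langle\nabla v,\nabla e_t\rangle\ge\int\eta^2\langle\nabla z_t,\nabla e_t\rangle\ge t^{-1}\|\eta e_t\|_2^2-C\|\eta e_t\|_2 .
\end{equation}

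For the second term, write $J_t=\int_0^\infty e^{-a}P_{ta}\,da$. By (R2), $|\nabla z_t|\le(1+Ct)J_s\bar u$ on $B$, where $s=t/(1+K't)$. Convexity of $F_0$ and Jensen's inequality give, on $\supp\eta$,
\[
p_0(u)(u-J_s\bar u)\ge F_0(\bar u)-F_0(J_s\bar u)\ge F_0(\bar u)-J_s\big(F_0(\bar u)\big).
\]
Since $J_s$ is symmetric and $\|\eta^2-J_s(\eta^2)\|_\infty\le s\|\Delta(\eta^2)\|_\infty$, we obtain
\begin{equation}\label{eq:n3}
\int\eta^2\langle V_0,\nabla e_t\rangle\ge\int F_0(\bar u)\big(\eta^2-J_s(\eta^2)\big)-Ct\ge-Ct .
\end{equation}

Together, \eqref{eq:n1}--\eqref{eq:n3} give $\|\eta e_t\|_2\le Ct$, that is, $\|\eta\Delta z_t\|_2\le C$. Each $z_t$ is bounded with bounded Laplacian, and $z_t\to\bar v$ in $H^1(Y)$. By Lemmas \ref{lem:poisson} and \ref{lem:hess}, the Hessians of $z_t$ are bounded in $L^2_\loc$ on the interior of $\{\eta=1\}$. The claim follows.
\end{proof}

\begin{theorem}[Thin sets are tame]\label{thm:thin}
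Let $\Omega$ be bounded and open, and let $E\subset\cS$ be compact and satisfy \eqref{eq:small}. If $\Omega\setminus E\subset G$, then $\Omega\subset G$.
\end{theorem}
\begin{proof}
We may assume $E\neq\emptyset$. The first three steps prove \eqref{eq:lip} on $\Omega$, in the notation and normalization of Subsection \ref{sub:obstacle}. Let $u^\eps=|\nabla v^\eps|$, and let $w^\eps$ be the corresponding function $w$.

\textbf{Step 1}: \emph{Logarithmic cut-offs.}
Put $\delta=d(\cdot,E)$ and
\[
\theta_T=\min\{1,(2+T^{-1}\log\delta)_+\}.
\]
Then $|\nabla\theta_T|\le1/(T\delta)$ on $A_T=\{e^{-2T}\le\delta\le e^{-T}\}$, and $\nabla\theta_T=0$ elsewhere. Summing \eqref{eq:small} over $O(T)$ annuli gives $\int_{A_T}\delta^{-2}=o(T)$ as $T\to\infty$.

We have $I_\eps(v^\eps)\le I_1(f)$ and $F_\eps(t)\ge\max\{t-1,\eps t^2/2\}$. Hence
\[
\int_\Omega u^\eps\le C,\qquad \int_\Omega(\eps u^\eps)^2\le C\eps .
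\]
For $T\ge1$ and $t\ge0$ we also have $(\log^+t)^2\le36T^2(1+e^{-6T}t)$. Thus
\[
\int_\Omega(\log^+u^\eps)^2|\nabla\theta_T|^2\le36\int_{A_T}\delta^{-2}+Ce^{-2T}.
\]
With \eqref{eq:w}, this proves
\begin{equation}\label{eq:log}
\|\nabla\theta_T\|_2^2=o(T^{-1}),\qquad\limsup_{\eps\to0}\|w^\eps\nabla\theta_T\|_{L^2(\Omega)}^2=o(T).
\end{equation}

\textbf{Step 2}: \emph{$(u^\eps-1)_+\to0$ in $L^1_\loc(\Omega\setminus E)$ as $\eps\to0$.}
By Lemma \ref{lem:nonlinear}, Lemma \ref{lem:cacc} applies to $v^{\eps,k}$ with $U=\Omega\setminus E$. Choose $\eta,\eta'\in\Lip_c(\Omega)$ with values in $[0,1]$, such that $\eta=1$ near $\supp\xi$ and $\eta'=1$ on $\supp\eta$. Then $\eta'\theta_{2T}=1$ on the support of $\eta\theta_T$.

Apply \eqref{eq:c2} with $\zeta=\eta\theta_T$, then the Cauchy--Schwarz inequality, then \eqref{eq:c1} with $\zeta=\eta'\theta_{2T}$. This gives
\[
\int\eta^2\theta_T^2(u-1)_+\le4\,\|\min\{w,1\}\nabla(\eta\theta_T)\|_2\,\|w\nabla(\eta'\theta_{2T})\|_2 .
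\]
Let $k\to\infty$ using \eqref{eq:penal}. Outside $\supp\xi$ we have $u^\eps\le\frac12$ and $w^\eps=0$, so the terms with $\nabla\eta$ and $\nabla\eta'$ disappear. We are left with
\[
\int_\Omega\theta_T^2(u^\eps-1)_+\le4\,\|\nabla\theta_T\|_2\,\|w^\eps\nabla\theta_{2T}\|_{L^2(\Omega)} .
\]
By \eqref{eq:log}, the upper limit of the left-hand side as $\eps\to0$ tends to zero as $T\to\infty$. That upper limit is non-decreasing in $T$, so it vanishes for every $T$.

\textbf{Step 3}: \emph{Proof of \eqref{eq:lip}.}
By Step 2, the gradients $\nabla v^\eps$ are equi-integrable on compact subsets of $\Omega\cap\cR$. A subsequence of $v^\eps$ therefore converges a.e.\ and weakly in $W^{1,1}_\loc(\Omega\cap\cR)$ to a function $v$ with $|\nabla v|\le1$ and $|v-f|\le\xi$. Thus $v\in\mathcal K$. Since $F_0=F_1$ on $[0,1]$, lower semicontinuity gives
\[
I_1(v)=I_0(v)\le\liminf_{\eps\to0}I_\eps(v^\eps)\le I_1(v^1).
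\]
By uniqueness $v=v^1$, which proves \eqref{eq:lip}.

\textbf{Step 4}: \emph{Every $x\in\Omega$ is tame.}
Let $h$ be harmonic on $B_{3r}(x)\subset\Omega$, with $|h|\le1$. Choose Lipschitz functions $f_j$ on $X$ with $|f_j|\le1$ and $f_j\to h$ in $H^1(B_{2r}(x))$. Let $v_j$ solve \eqref{eq:obstacle} with $f=f_j$, $\xi=3(2-d_x/r)_+$ and a fixed $\lambda$. Put $z_j=v_j-f_j$. Comparing $v_j$ with $f_j$ and using that $h$ is harmonic, we get
\[
\int|\nabla z_j|^2+\lambda z_j^2\le2\int_{B_{2r}(x)}\langle\nabla(h-f_j),\nabla z_j\rangle .
\]
Hence $z_j\to0$ and $v_j\to h$ in $H^1(B_{2r}(x))$.

On $B_r(x)$ we have $|z_j|\le2<\xi$, so $\Delta v_j=\lambda z_j$ there. By \eqref{eq:lip}, each $v_j$ has bounded gradient. So \eqref{eq:hess} bounds $\Hess v_j$ in $L^2(B_{r/2}(x))$ uniformly in $j$, and the bound passes to $h$.
\end{proof}

\section{From harmonic functions to RCD}\label{sec:proof}
\subsection{Runge approximation}
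The next result reduces tameness to the single space $\sB$. Its proof adapts the duality argument of Lax and Malgrange \cite{L}.

\begin{proposition}\label{prop:runge}
Let $U\subset X\setminus D$ be open. If every function in $\sB$ has Hessian in $L^2_\loc(U)$, then $U\subset G$.
\end{proposition}
\begin{proof}
Let $x\in U\cap\cS$, and let $h$ be bounded and harmonic on $B_{3r}(x)\subset U$.

\textbf{Step 1}: \emph{For some $s<r/2$, the set $\cR\setminus B_r(x)$ lies in one component of $\cR\setminus\bar B_s(x)$.}
Cover the compact sphere $\{d_x=r\}$ by finitely many balls $B_{r/10}(y_i)$ with $y_i\in\cR$. Join the $y_i$ to one another by paths in $\cR$, and choose $s<r/2$ so that $\bar B_s(x)$ misses these paths. Any point of $\cR\setminus B_r(x)$ can be joined to the sphere within $\cR\setminus B_r(x)$. From there it can be joined to some $y_i$ by a path in $\cR$ of length less than $r/10$.

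\textbf{Step 2}: \emph{Approximation.}
Let $\dot H$ be the Hilbert space of finite energy functions on the connected manifold $\cR$, modulo constants. Let $\sigma\in C_c^\infty(\operatorname{int}D)$ with $\int\sigma=0$. By the Poincar\'e inequality on a smooth compact domain in $\cR$, the functional $\zeta\mapsto\int\sigma\zeta$ is continuous on $\dot H$. Let $h_\sigma$ represent it.

Then $-\Delta h_\sigma=\sigma$, and $h_\sigma$ is the unique minimizer of $\frac12\int|\nabla\zeta|^2-\int\sigma\zeta$. It therefore equals its truncation at its extreme values on $D$. In particular $h_\sigma\in\sB$.

We claim that $\nabla h$ lies in the $L^2(B_s(x))$-closure of the linear space $\{\nabla h_\sigma\}$. Let $V\in L^2(B_s(x))$ be a vector field orthogonal to this space, and let $z\in\dot H$ represent $\zeta\mapsto\int\langle V,\nabla\zeta\rangle$. For every $\sigma$,
\[
\int\sigma z=\int\langle\nabla z,\nabla h_\sigma\rangle=\int\langle V,\nabla h_\sigma\rangle=0 .
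\]
So we may normalize $z=0$ on $\operatorname{int}D$. Now $z$ is harmonic on $\cR\setminus\bar B_s(x)$. By Step 1 and unique continuation \cite{Ar}, $z=0$ outside $B_r(x)$.

Take $\eta\in\Lip_c(B_{3r}(x))$ equal to $1$ on $B_{2r}(x)$. Then $\eta h\in\dot H$, and
\[
\int\langle V,\nabla h\rangle=\int\langle\nabla z,\nabla(\eta h)\rangle=\int\langle\nabla z,\nabla h\rangle=0 .
\]
The last equality follows by truncating $z$ and using Lemma \ref{lem:basic}(1). This proves the claim.

\textbf{Step 3}: \emph{Conclusion.}
By hypothesis, \eqref{eq:hess} applies to each $h_\sigma$ on $B_s(x)$. By Step 2 it passes to $h$, so $x$ is tame.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}}
Assume (1). Then $X$ has the SL and $\Ric_N\ge K$ on $\cR$. By Lemma \ref{lem:basic}, every $h\in\sB$ is weakly harmonic on $X\setminus D$, so it is locally Lipschitz there by (R1). This gives (2), with $\Sigma(h)=\emptyset$. It also gives (3), by Lemma \ref{lem:hess}.

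Assume (3). Then $G=X$ by Proposition \ref{prop:runge}, and (1) follows from Corollary \ref{cor:global}.

Finally assume (2), for a non-meagre set of $h\in\sB$ only. By Corollary \ref{cor:global} it suffices to show that the closed set $Z=X\setminus G\subset\cS$ is empty. Suppose that it is not.

\textbf{Step 1}: \emph{Thin sets are meagre in $Z$.}
Let $E$ be compact and satisfy \eqref{eq:small}. If $\emptyset\neq Z\cap\Omega\subset E$ for a bounded open set $\Omega$, then Theorem \ref{thm:thin}, applied to $E\cap\cS$, gives $\Omega\subset G$. This is impossible, so $E\cap Z$ is nowhere dense in $Z$.

\textbf{Step 2}: \emph{A uniform bound on a portion of $Z$.}
For $h\in\sB$ and $j\in\mathbb N$, consider the closed set
\[
Z_j(h)=\Big\{x\in Z:\ \osc_{B_r(x)\cap(\cR\setminus D)}h\le jr\ \text{ for all }r>0\Big\}.
\]
Since $h$ is bounded, these sets cover $Z\setminus\Sigma(h)$. Let $O_1,O_2,\dots$ be the members of a countable base of $X$ that meet $Z$. If $\Sigma(h)$ is thin, then Step 1 and Baire's theorem in $Z$ show that $h$ belongs to one of the sets
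\[
\mathscr C_{j,l}=\{h\in\sB:\ Z\cap O_l\subset Z_j(h)\}.
\]
These sets are closed, convex and symmetric, and their union is non-meagre. So one of them is a neighborhood of $0$. For this $l$, every $h\in\sB$ lies in $\mathscr C_{j,l}$ for some $j=j(h)$.

\textbf{Step 3}: \emph{Contradiction.}
Choose $x_0\in Z$ and $r\le1$ with $B_{3r}(x_0)\subset O_l\setminus D$. Let $y\in B_r(x_0)\cap\cR$, let $s=d(y,Z)<r$, and let $x\in Z$ be a nearest point to $y$. Then $x\in O_l$ and $B_s(y)\subset G\cap B_{2s}(x)\setminus D$. By Corollary \ref{cor:est}(2),
\[
|\nabla h|(y)\le2C\,j(h)\qquad\text{for every }h\in\sB .
\]
By Lemma \ref{lem:hess}, all functions in $\sB$ have Hessian in $L^2_\loc(B_r(x_0))$. Proposition \ref{prop:runge} now gives $x_0\in G$, a contradiction. This proves Theorem \ref{thm:main}.

In the setting of Corollary \ref{cor:main}, (R1) shows that every $\Sigma(h)$ lies in the given thin set. So the corollary follows from the implication from (2) to (1). \qed

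\section{A flat surface with Euclidean tangent cones}\label{sec:example}
We prove Theorem \ref{thm:example}. The surface is a conformal metric on $\mathbb C$ with negative curvature measure spread, without atoms, over a polar Cantor set. Euclidean discs are denoted by $D_r(x)$.

\textbf{Step 1}: \emph{The potential.}
Choose integers $1\le k_1<k_2<\cdots$ such that $\omega(t)/t\ge e^{2j}$ for $t<2^{1-k_j}$. Let $\ell_0=1$. Put $\ell_k=e^{-2^k}\ell_{k-1}$ if $k$ is one of the $k_j$, and $\ell_k=\ell_{k-1}/4$ otherwise. Let $\cS\subset[0,1]$ be the symmetric Cantor set whose $k$-th generation consists of $2^k$ intervals of length $\ell_k$, and let $\mu$ give mass $2^{-k}$ to each of them. Define
\[
U_r(x)=\int\log\max\{|x-a|,r\}\,d\mu(a),\qquad\kappa(x,r)=\int\min\Big\{1,\frac r{|x-a|}\Big\}\,d\mu(a),
\]
and let $U=U_0$. Then $r\partial_rU_r(x)=\mu(\bar D_r(x))\le\kappa(x,r)\le1$ for a.e.\ $r$.

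For $\ell_k\le r<\ell_{k-1}$ we have $\mu(\bar D_r(x))\le2^{1-k}$ for all $x$, and $\mu(\bar D_r(x))\ge2^{-k}$ for $x\in\cS$. Hence $\kappa\to0$ uniformly as $r\to0$. Integrating in $r$ shows that $U=-\infty$ on $\cS$, and that
\begin{equation}\label{eq:slow}
-U_r(x)\le3+2\,\#\{j:4^{1-k_j}>r\}\qquad(r\le1).
\end{equation}
On $\cR=\mathbb C\setminus\cS$ the function $U$ is harmonic, so $g=e^{2U}|dz|^2$ is flat. Let $d$ be its length distance, and let $\m=e^{2U}\mathcal L^2$.

\textbf{Step 2}: \emph{With $\varrho_x(r)=re^{U_r(x)}$ and $r=|x-y|$,}
\begin{equation}\label{eq:dist}
d(x,y)=\varrho_x(r)\,e^{O(\kappa(x,r))},\qquad\m(D_r(x))=\pi\varrho_x(r)^2e^{O(\kappa(x,r))}.
\end{equation}
On $\bar D_r(x)$ we have $U\le U_r(x)+\kappa(x,r)$. Since segments can be perturbed to avoid $\cS$, this gives both upper bounds.

The mean of $U$ over $\{|z-x|=t\}$ is $U_t(x)\ge U_r(x)-\kappa(x,r)\log(r/t)$. Jensen's inequality then gives the lower bound for the volume.

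A curve from $x$ to $y$ crosses each circle $\{|z-x|=t\}$ with $t<r$, and on that circle $U\ge\int\log\big|t-|x-a|\big|\,d\mu(a)$. The lower bound for $d$ follows from Jensen's inequality and the elementary estimate
\[
\frac1r\int_0^r\log|t-s|\,dt\ge\log\max\{s,r\}-C\min\{1,r/s\}.
\]

In particular $d(x,y)\ge c|x-y|^2$ everywhere, and $d(x,y)\le C|x-y|$ on bounded sets. So the completion $X$ of $(\cR,d)$ is $\mathbb C$. It is a proper geodesic space, and \eqref{eq:dist} holds at all its points.

\textbf{Step 3}: \emph{$X$ is almost smooth and globally PI, with the SL.}
The functions $\min\{1,(2+U/T)_+\}$ vanish near $\cS$. They have Dirichlet energy $2\pi/T$, because the flux of $U$ through its level sets is $2\pi$. So $\cS$ has zero capacity, and the SL holds by Lemma \ref{lem:basic}.

We have $1\le\partial\log\varrho_x/\partial\log r\le2$. By \eqref{eq:dist}, the metric ball of radius $\varrho_x(r)$ about $x$ lies between $D_{r/C}(x)$ and $D_{Cr}(x)$, and $\m$ is doubling.

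On $Q=D_r(x)$ we have $e^{2U}\le C\m(Q)/r^2$. Let $f_Q$ be the Euclidean mean of $f$ over $Q$. The Euclidean Poincar\'e inequality and the conformal invariance of the energy give
\[
\frac1{\m(Q)}\int_Q|f-f_Q|\,d\m\le C\Big(\int_Q|\nabla f|^2\,d\m\Big)^{1/2}\le C\varrho_x(r)\Big(\frac1{\m(Q)}\int_Q|\nabla f|^2\,d\m\Big)^{1/2}.
\]
This yields the Poincar\'e inequality on $X$.

\textbf{Step 4}: \emph{Properties (1)--(3).}
Fix $A>1$. If $|x'-x|\le Ar$ and $r/A\le r'\le Ar$, then $U_{r'}(x')-U_r(x)$ and $\kappa(x',r')$ are both $O_A(\kappa(x,r))$. Rescale $d$ by $\varrho_x(r)^{-1}$ and $\m$ by $\varrho_x(r)^{-2}$, and use the chart $z\mapsto(z-x)/r$. By \eqref{eq:dist}, the distances converge locally uniformly to the Euclidean distance as $r\to0$, and the measures converge weakly to $\mathcal L^2$. This proves (1).

A bounded harmonic function $h$ is harmonic in the Euclidean sense and extends harmonically across the polar set $\cS$. So locally $|h(x)-h(y)|\le C|x-y|$. If $t=d(x,y)$ is small, then $|x-y|\ge t^2$. Let $j$ be the largest index with $t<2^{1-k_j}$. By \eqref{eq:dist} and \eqref{eq:slow},
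\[
|x-y|\le Ct\,e^{-U_{t^2}(x)}\le Ct\,e^{2j}\le C\omega(t).
\]
This proves (2).

Finally, $h=\operatorname{Re}z$ is harmonic and $|\nabla h|=e^{-U}$ tends to infinity at $\cS$. By (R1), this proves (3). \qed

\section{Remaining questions}\label{sec:open}
Thinness is defined through Minkowski content, and we have not been able to replace it by Hausdorff measure. Minkowski content enters in \eqref{eq:log}, and the covering by closed sets enters in the use of Baire's theorem.

\begin{question}
Does Theorem \ref{thm:main} remain true if, for each $\eps>0$, the set $\Sigma(h)$ is only assumed to be covered by balls $B_{r_i}(x_i)$ with $r_i<\eps$ and $\sum_ir_i^{-2}\m(B_{2r_i}(x_i))<\eps$?
\end{question}

Our proof uses properness to construct cut-off functions, and it uses $N<\infty$ in the local theory of Section \ref{sec:local}.

\begin{question}
Does the implication from (2) to (1) in Theorem \ref{thm:main} hold for $N=\infty$, or without properness?
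\end{question}

\end{document}
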